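# Which Landmark Models Can Be Correct? Impossibility of the Landmark Cox Model and a Characterization of the Backward Joint Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Landmark models predict a clinical event by regressing it on features of the biomarker history, separately at each prediction time. Whether a joint distribution of biomarkers and event time can make these regressions correct is a long-standing question. We answer it for biomarkers recorded with Gaussian error. The joint law of the latent trajectories and the event time is unrestricted, and the regression may use any finite number of arbitrary features with time-varying coefficients. For a fixed set of measurements, a Cox model can hold only if the hazards are proportional and the relative risk is a quadratic polynomial. With irregular visits, it can hold only if the biomarkers carry no information about the event time. Corresponding results hold for competing risks. Two other regressions can be correct, and each determines a familiar joint model. A log-linear model for the event-time density forces the prognostic measurements to follow a Gaussian backward joint model. An additive hazards model forces them to be Gaussian among survivors. Without Gaussian errors, we bound the excess Brier score of proportional hazards from below and construct an exact landmark Cox model with time-varying coefficients.

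## 1 Introduction

### 1.1 Motivating problem

In chronic kidney disease, markers such as the glomerular filtration rate are recorded with error at irregular visits. The risk of kidney failure is reassessed as these measurements accumulate. A *joint model* specifies the distribution of the markers and the event time, and derives the predictions from it. A *landmark model* regresses the event time directly on summaries of the history, usually by a Cox model (Zheng and Heagerty, 2005; van Houwelingen, 2007).

Li et al. (2023) develop the backward joint model (BJM) of Shen and Li (2021), in which the markers follow a Gaussian mixed model given the event time. Their case for it is mainly computational. This paper gives a structural reason for the BJM, by determining which joint distributions admit an exact landmark regression.

### 1.2 Overview of the existence problem

Predictions issued at different times must obey the law of iterated expectations (Jewell and Nielsen, 1993). A joint model satisfies this requirement automatically, whereas separately specified regressions need not. Wu, Li and Li (2019, Section 5) leave open whether any joint distribution satisfies their landmark model at all prediction times. They describe this as a well-known difficulty of landmark models in general. Without such a distribution, the two approaches cannot be compared in a setting where the landmark model is correct (Li, Li and Astor, 2023).

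Showing that a particular joint model violates a particular landmark model does not settle the problem. One might still choose another latent process, construct better features, stratify by visit pattern, or let the coefficients vary over the horizon. We allow all of these at once.

### 1.3 The classification

Let $T$ be the event time, $Y$ the measurements, and $u$ a future time. The table gives the condition under which each regression can be correct. The two Gaussian entries apply to the measurements that affect the prediction.

| Quantity modelled linearly | Fixed measurement times | Irregular visits |
|---|---|---|
| Log hazard (Cox) | Proportional hazards with quadratic relative risk | Markers are not prognostic |
| Logit of survival | Markers are not prognostic | Markers are not prognostic |
| Hazard (Aalen) | Hazard is quadratic in $Y$ | $Y$ is Gaussian given $T>u$ |
| Log density | Log odds between event times are quadratic in $Y$ | $Y$ is Gaussian given $T=u$ (the BJM) |

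The main idea is that Gaussian error makes each prediction a ratio of entire functions of the measurements. A finite-dimensional regression prevents the complex zeros of these functions from moving with $u$. This leaves only quadratic exponents. Repeated visits then vary the effective error variance, and the heat equation forces normality.

### 1.4 Outline of this paper

Section 2 formulates the problem and states the classification. Section 3 treats competing risks. Section 4 gives a bound on prediction accuracy for markers of any type, and Section 5 constructs an exact landmark Cox model. Section 6 is a discussion. The proofs are in the Appendix.

## 2 Landmark Regression under Measurement Error: Basic Formulation

### 2.1 The joint distribution

Fix a prediction time $s>0$ and a window of horizons $W=[u_0,u_1]$, with $s\le u_0<u_1$. The window may be arbitrarily short. All probabilities are conditional on $T>s$ and on the baseline covariates, which we suppress. Censoring plays no role, because the question concerns the true prediction.

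Let $X=\{X_m(t):1\le m\le M,\ 0\le t\le s\}$ be the latent biomarker trajectories. A *design* $d$ is a list of $k$ pairs $(m_i,t_i)$, recording which marker was measured and when. Write $X_d=(X_{m_i}(t_i))_{i\le k}$. We assume the following.

**(C1)** The design is independent of $(X,T)$. Given the design and $(X,T)$, the measurements are
$$Y=X_d+\epsilon,\qquad \epsilon\sim N(0,\Sigma),\qquad \Sigma=\operatorname{diag}(\sigma_{m_1}^2,\dots,\sigma_{m_k}^2),$$
where the $\sigma_m$ are positive constants.

**(C2)** $T$ has a positive density $f_T$ on $W$, and $P(T>u_1)>0$.

The joint law of $(X,T)$ is otherwise arbitrary, and $T$ may be infinite. Let $\varphi$ be the density of $\epsilon$. For a fixed design, put
$$p(u,y)=f_T(u)\,E\{\varphi(y-X_d)\mid T=u\},\qquad \bar p(u,y)=E\{\varphi(y-X_d)1(T>u)\},$$
and let $p_Y$ be the density of $Y$. The true predictive density, survival function and hazard are
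$$f(u\mid y)=\frac{p(u,y)}{p_Y(y)},\qquad S(u\mid y)=\frac{\bar p(u,y)}{p_Y(y)},\qquad h(u\mid y)=\frac{p(u,y)}{\bar p(u,y)}.$$

**Remark 2.1 (Other errors).** For a fixed design, $X_d$ is an arbitrary random vector. Theorems 1 and 2 therefore cover any error that contains an independent Gaussian component, however small. The rest of the error is absorbed into $X_d$.

### 2.2 Four landmark regression models

A landmark regression *holds* for a design if the corresponding identity below is true for almost every $(u,y)\in W\times\mathbb R^k$:
$$
\begin{aligned}
\log h(u\mid y)&=a(u)+\beta(u)^\top z(y), &&\text{(Cox)}\\
\operatorname{logit} S(u\mid y)&=a(u)+\beta(u)^\top z(y), &&\text{(Odds)}\\
h(u\mid y)&=a(u)+\beta(u)^\top z(y), &&\text{(Add)}\\
\log f(u\mid y)&=a(u)+\beta(u)^\top z(y). &&\text{(Dens)}
\end{aligned}
$$
Here $z$ is any measurable feature map into a finite-dimensional space, and $a$ is measurable. The coefficient $\beta$ is continuous, except that in (Add) it need only be measurable. In (Dens), a normalizing constant counts as a feature with coefficient one.

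The features, their number, and the coefficients may all change with the design, the prediction time and the baseline covariates. These models thus contain the usual landmark models and supermodels.

### 2.3 Classification for a fixed design

Throughout, a *quadratic* is a real polynomial in $y$ of degree at most two. Statements about hazards and densities are for almost every $u\in W$.

**Theorem 1.** *Assume (C1) and (C2), and fix a design.*

*(a) (Add) holds if and only if $h(u\mid\cdot)$ is a quadratic.*

*(b) (Dens) holds if and only if $f(u\mid y)=c(y)\exp\{a(u)+R_u(y)\}$, where $R_u$ is a quadratic with coefficients continuous in $u$.*

*(c) (Cox) holds if and only if*
$$h(u\mid y)=\lambda(u)Q(y)$$
*for a positive quadratic $Q$. This is also equivalent to (Add) and (Dens) both holding.*

*(d) (Odds) holds if and only if $S(u\mid y)$ does not depend on $y$ for $u\in W$.*

Time-varying coefficients therefore never enlarge the set of distributions for which a Cox model is correct. Moreover, the usual features cannot produce the required relative risk.

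**Corollary 1.** *If (Cox) holds and $z$ is polynomial on some nonempty open set, then $h(u\mid y)$ does not depend on $y$.*

This covers last observed values, fitted slopes, linear mixed model predictions, splines, trees and piecewise linear networks. A model that conditions only on the latest measurement is covered by taking a one-point design.

**Remark 2.2 (The quadratic case occurs).** Let $k=1$, $\Sigma=1$, $X_d\sim N(0,3)$ and $W=[s,s+1/8]$. Define $v=v(u)\in[2,4]$ by $1/v=1/4+2(u-s)$. Given $X_d=x$, let the hazard be
$$2-\frac{v}{v-1}+\frac{v^2x^2}{(v-1)^2}.$$
The sub-density of $X_d$ on $\{T>u\}$ is then $e^{-2(u-s)}\sqrt{v/4}$ times the $N(0,v-1)$ density. Convolving with the error density gives $h(u\mid y)=2+y^2$.

### 2.4 Classification for repeated visits

The quadratic exception cannot survive an informative update.

**Theorem 2.** *Assume (C1) and (C2), and split the measurements as $Y=(Y',Y'')$. Suppose (Cox) holds on $W$ both given $Y'$ and given $Y$. Then either $h(u\mid y')$ does not depend on $y'$, or $h(u\mid y)=h(u\mid y')$.*

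In particular, suppose a Cox model is correct at two prediction times with overlapping windows. If the earlier history is prognostic on the overlap, the intervening measurements add nothing there. This applies even when every patient follows the same schedule.

For irregular visits we add one condition.

**(C3)** Each $X_m$ is continuous in probability. For every $k$ and every list of $k$ marker labels, each nonempty open set of measurement times in $[0,s]^k$ has positive probability.

The second requirement holds, for example, when each marker is measured at the times of its own Poisson process. We call a regression *correct* if it holds for almost every design.

**Theorem 3.** *Assume (C1)–(C3).*

*(a) (Cox) is correct if and only if $P(T>u\mid X,\,T>u_0)$ is nonrandom for every $u\in W$.*

*(b) (Dens) is correct if and only if, for almost every design,*
$$p(u,y)=g(y_I)\exp\{a(u)+R_u(y)\}. \tag{1}$$
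*Here $R_u$ is a quadratic with continuous coefficients, and $I$ indexes the measurements on which the odds $f(u\mid y)/f(u'\mid y)$, $u,u'\in W$, do not depend.*

*(c) (Add) is correct if and only if, for almost every design,*
$$\bar p(u,y)=g(y_I)\exp\{R_u(y)\},\qquad u\in W. \tag{2}$$
*Here $R_u$ is a quadratic, and $I$ indexes the measurements on which the hazard in $W$ does not depend.*

Part (a) needs correctness at only one prediction time. The Cox model fails there as soon as the markers are prognostic in $W$.

**Remark 2.3 (Interpretation).** Under (1), the prognostic measurements are multivariate normal given $T=u$ and $Y_I$, with mean affine in $Y_I$. If every measurement is prognostic, then $Y$ is normal given $T=u$. Dividing characteristic functions shows that $X_d$ is also normal given $T=u$. This is the Gaussian BJM, with mean and covariance allowed to depend on $u$. Under (2), the same statements hold given $T>u$. Normality of the latent process is thus a conclusion of the theorem.

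### 2.5 Related literature

Suresh et al. (2017) examine the consistency of landmark Cox models in an illness–death model. Zhu, Li and Huang (2019) and Li, Li and Astor (2023) construct special distributions that satisfy landmark regressions. Corollary 1 shows that a construction with a linear Cox predictor cannot use prognostic markers that satisfy (C1). Sandqvist (2026) meets the consistency requirement asymptotically with boosted trees of growing complexity. Theorem 3 shows that no fixed finite dimension suffices on the log-hazard scale.

Prentice (1982) showed that measurement error generally destroys proportional hazards when the latent hazard follows a Cox model. We assume no latent model and determine every case in which the observed hazard has Cox form.

The sufficiency statements in Theorem 3 are familiar. Gaussian classes give quadratic log odds, and quadratic hazards preserve normality among survivors (Woodbury and Manton, 1977; Yashin and Manton, 1997). To our knowledge, the necessity statements are new.

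Hadamard factorization is a classical route to characterizations of normality, as in Cramér's decomposition theorem (Linnik and Ostrovskii, 1977). There is also an analogous consistency problem for families of interest-rate curves (Filipović, 1999).

### 2.6 Connection with other joint models

Theorem 3 identifies the joint model that each landmark regression presupposes. Log-linear density regression presupposes the BJM. Additive hazards regression presupposes Gaussian survivors, as in the Woodbury–Manton model. By Theorem 1(c), the Cox model requires both structures, and Theorem 3(a) shows that they are incompatible for prognostic markers.

This also bears on the two-part BJM of Li et al. (2023). That model uses Gaussian laws given $T=u$ before a cutoff, and a Gaussian law for those surviving beyond it. Suppose (C3) holds and the Gaussian parameters are continuous in $u$. Then both assumptions can hold throughout an interval of cutoffs only if the markers are not prognostic on that interval.

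## 3 The Extension to Competing Risks

Let $D\in\{1,\dots,J\}$ be the event type. Assume that (C1) holds with $(X,T,D)$ in place of $(X,T)$, and that each cause has a positive sub-density on $W$.

The Fine–Gray model for cause $j$ is a Cox model for the variable that equals $T$ if $D=j$ and infinity otherwise. Hence Theorem 1, Corollary 1 and Theorem 3 apply to it directly. For markers with Gaussian error, this answers the question of Wu, Li and Li (2019) in the negative. The same substitution in Theorem 3(b) characterizes Gaussian measurements given $(T,D)=(u,j)$, which is the competing-risk BJM.

Cause-specific hazards need a further argument.

**Theorem 4.** *Assume (C1) and (C2). Suppose that each of the $J$ cause-specific hazards has the form (Cox), with its own features and coefficients.*

*(a) For a fixed design, the all-cause hazard is a quadratic. If all features are polynomial on a common nonempty open set, no cause-specific hazard depends on $y$.*

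*(b) If (C3) holds and the $J$ models hold for almost every design, then $P(T>u\mid X,\,T>u_0)$ is nonrandom for every $u\in W$.*

With arbitrary features, the markers can therefore predict which event occurs, but not when. This exception is real. If $T$ is independent of $(X,D)$, the cause-specific hazards $\lambda(u)P(D=j\mid Y=y)$ all have Cox form.

## 4 Prediction Accuracy without Gaussian Errors

For single-index models there is a second obstruction, which applies to markers of any type. In this section we drop (C1)–(C3). We assume only that the design is independent of $T$ and of the values that would be recorded.

Let $\mathcal G$ and $\mathcal F$ be the histories up to times $s'<s$ and $s$, among subjects at risk at $s$. Let $N$ be the event that no measurement is taken in $(s',s]$, and suppose $P(N\mid\mathcal G)\ge\eta>0$. For horizons $s<w_1<w_2$, put
$$S_j=P(T>w_j\mid\mathcal F),\qquad \tilde S_j=P(T>w_j\mid\mathcal G),\qquad \Gamma=E(S_1-\tilde S_1)^2.$$
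Thus $\Gamma$ is the reduction in Brier score due to the recent measurements. Predictions $\hat S_j\in[0,1]$ based on $\mathcal F$ have total excess Brier score
$$\mathcal E=\sum_{j=1}^2E(\hat S_j-S_j)^2.$$

**Theorem 5.** *(a) Suppose $\hat S_2=\psi(\hat S_1)$ for a nonrandom strictly convex function $\psi$ with values in $[0,1]$. If $\mathcal E=0$, then $\Gamma=0$.*

*(b) Suppose $\hat S_2=\hat S_1^{\gamma}$ for a constant $\gamma>1$, as under proportional hazards. If $\tilde S_1\ge c>0$, then*
$$\mathcal E\ \ge\ \left\{\frac{\eta(\gamma-1)c^\gamma}{6\gamma}\right\}^2\Gamma^2 .$$

Part (a) covers every model $\hat S(u)=G\{\alpha(u)+Z\}$ with a common increasing baseline $\alpha$, an arbitrary score $Z$, and a survival function $G$ with a strictly log-concave density on $\mathbb R$. Indeed, $\psi(x)=G\{\alpha(w_2)-\alpha(w_1)+G^{-1}(x)\}$ then has a strictly increasing derivative. The Cox, proportional odds and probit models are examples.

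The power $\Gamma^2$ in (b) is sharp. Let the residual lifetime be exponential with rate $1\pm\delta$, each with probability one half, and let a visit in $(s',s]$ reveal the rate. Use the revealed rate when it is available, and rate one otherwise. Then $\Gamma\asymp\delta^2$ and $\mathcal E=O(\delta^4)$.

## 5 An Exact Landmark Cox Model

Theorems 3 and 5 leave open one possibility: error-free markers combined with time-varying coefficients. An exact model exists there. The construction uses the relation between Weibull and positive stable laws (Hougaard, 1986). In this section $\Gamma(\cdot)$ denotes the gamma function.

Let $X$ have independent increments on $[0,\tau]$, with $X(0)=0$ and
$$E\,e^{i\xi\{X(t')-X(t)\}}=\frac{\Gamma\{1+i\xi/(1+t)\}}{\Gamma\{1+i\xi/(1+t')\}},\qquad t<t'.$$
This is the characteristic function of $-(1+t')^{-1}\log L$, where $L$ has Laplace transform $\exp\{-\theta^{(1+t)/(1+t')}\}$. The ratios multiply consistently, so the process exists.

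Put $\log T=X(\tau)+(1+\tau)^{-1}\log E_0$, with $E_0$ an independent standard exponential variable. Then $\log T-X(t)$ is independent of the path up to $t$ and is distributed as $(1+t)^{-1}\log E_0$.

Record $X$ without error at any independently chosen visit times. At a prediction time $s\le\tau$, let $t$ be the time of the latest visit, with $t=0$ if there has been none. Given the whole recorded history,
$$\log h(u\mid\text{history})=\{\log(1+t)-(1+t)X(t)\}+t\log u,\qquad u>s.$$
This is a Cox model with two features and $\beta(u)=(1,\log u)^\top$. It is correct at every prediction time, and every visit is informative. Under irregular visits, Theorem 3(a) shows that adding Gaussian error of any positive variance leaves no correct Cox model at all.

## 6 Discussion

Under the standard measurement assumptions of joint modelling, the landmark Cox model cannot be correct for prognostic markers. Changing the features, the coefficients or the stratification does not repair it. Among the four regressions considered, only the additive hazard and log-density forms can be correct, and each presupposes a Gaussian structure. The BJM is the structure behind the log-density form.

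These results concern exact specification. They do not imply that landmark Cox models predict poorly, and the example after Theorem 5 shows that the loss can be of second order. They also do not exclude predictions that depend nonlinearly on finitely many summaries, as in shared random effects models. We have not classified arbitrary link functions with time-varying coefficients, or models that specify only one cause-specific hazard.

## Appendix: Proofs

We use three classical facts.

- **Hadamard factorization.** Two entire functions of order at most two with the same zeros, counted with multiplicity, differ by a factor $e^P$ with $\deg P\le2$.
- **Blaschke condition.** A bounded holomorphic function on a right half-plane that vanishes on an infinite real arithmetic progression is identically zero.
- **Independence of exponentials.** If polynomials $P_1,\dots,P_n$ in one variable have pairwise nonconstant differences, then $e^{P_1},\dots,e^{P_n}$ are linearly independent over the polynomials.

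### A.1 Zeros of the predictive functions

Call $y\mapsto\int\varphi(y-x)\mu(dx)$ a *mixture* if $\mu$ is a finite nonzero measure. Since
$$|\varphi(y+iw)|=\varphi(y)\exp(w^\top\Sigma^{-1}w/2),$$
the restriction of a mixture to a real line $y=y_0+\zeta e$ extends to an entire function of $\zeta$ of order at most two. Thus $h(u\mid\cdot)$, $f(u\mid\cdot)$ and the odds $O(u,\cdot)=(p_Y-\bar p(u,\cdot))/\bar p(u,\cdot)$ are meromorphic on every line.

The *divisor* of a meromorphic function lists its zeros and poles with multiplicities. A *discrete* set has no accumulation point in $\mathbb C$. For complex $\zeta$ we have
$$\bar p(u,\zeta)=\bar p(u_0,\zeta)-\int_{u_0}^u p(v,\zeta)\,dv, \tag{3}$$
and $|p(v,\zeta)|\le Cf_T(v)$ on compact sets of $\zeta$.

**Lemma 1.** *If two mixtures have the same divisor on every line, their log ratio is a quadratic.*

*Proof.* By Hadamard factorization, the log ratio has degree at most two on every line. It is smooth, and all its third directional derivatives vanish. ∎

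**Lemma 2.** *Let $F$ be a hazard, a cause-specific hazard, $f$ or $O$.*

*(a) Suppose $\log F(u,y)=a(u)+\beta(u)^\top z(y)$ almost everywhere, with $\beta$ continuous. Then there is a set $U\subset W$ of full measure such that, on every line, the divisor of $F(u,\cdot)$ is the same for all $u\in U$.*

*(b) Suppose instead that $F(u,y)=a(u)+\beta(u)^\top z(y)$ almost everywhere. Then, on every line, the poles of $F(u,\cdot)$ lie in one discrete set for almost all $u$.*

*Proof.* Let $U$ consist of the $u$ for which $F(u,\cdot)$ is a ratio of mixtures and the identity holds for almost every $y$.

(a) Choose $w_0,\dots,w_r\in U$ such that the $\beta(w_l)$ form an affine basis of the affine hull of $\beta(U)$. By continuity, this hull contains $\beta(W)$. So $\beta(u)=\sum_lc_l(u)\beta(w_l)$ with continuous functions $c_l$. For $u\in U$ and some constant $b(u)$,
$$\log F(u,y)=b(u)+\sum_lc_l(u)\log F(w_l,y). \tag{4}$$
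This holds for almost every $y$, and hence for every $y$.

Differentiate (4) along a line. The resulting identity between logarithmic derivatives extends to complex $\zeta$. Taking residues gives
$$\operatorname{ord}_\zeta F(u,\cdot)=\sum_lc_l(u)\operatorname{ord}_\zeta F(w_l,\cdot).$$
The right side is continuous on $W$ and integer-valued on a dense subset. It is therefore constant.

(b) The continuous functions $F(u,\cdot)$, $u\in U$, span a finite-dimensional space. Choose a basis among them. On any line, every pole is a pole of a basis function. ∎

**Lemma 3.** *Let $F(u,\zeta)$ be continuous on $W\times\mathbb C$, and entire and not identically zero in $\zeta$ for each $u$. Suppose its zeros lie in one discrete set $Z$ for a dense set of $u$. Then its divisor does not depend on $u$.*

*Proof.* Fix $(u^*,\zeta^*)$. Take a closed disc about $\zeta^*$ containing no other point of $Z$ and no other zero of $F(u^*,\cdot)$. By Rouché's theorem, the number of zeros in the disc is constant for $u$ near $u^*$. For $u$ in the dense set, all these zeros are at $\zeta^*$.

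The order at $\zeta^*$ for $u^*$ therefore equals the order for all nearby $u$ in the dense set. Since $u^*$ is arbitrary, the order is locally constant on $W$, and hence constant. ∎

**Lemma 4.** *On a line, suppose the poles of $h(u\mid\cdot)$ lie in one discrete set $Z$ for almost every $u$. Then the divisor of $\bar p(u,\cdot)$ does not depend on $u\in W$.*

*Proof.* Fix $u^*\in W$ and $\zeta^*\notin Z$. Choose a closed disc about $\zeta^*$ that avoids $Z$ and has no zero of $\bar p(u^*,\cdot)$ on its boundary. For $u$ near $u^*$, the function $\bar p(u,\cdot)$ is bounded away from zero on that boundary. There, (3) gives
$$\bar p(u,\zeta)=\bar p(u^*,\zeta)\exp\Big\{-\int_{u^*}^u h(v\mid\zeta)\,dv\Big\}. \tag{5}$$
For almost every $v$, the function $h(v\mid\cdot)$ is holomorphic on the disc. For $v$ near $u^*$, the maximum principle bounds it by $Cf_T(v)$. Both sides of (5) are thus holomorphic inside the disc and continuous up to the boundary, so (5) holds inside.

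The order of $\bar p(u,\cdot)$ at $\zeta^*$ is consequently locally constant in $u$, and hence constant. All zeros of all the $\bar p(u,\cdot)$ therefore lie in the union of $Z$ and the zeros of $\bar p(u_0,\cdot)$. Apply Lemma 3. ∎

### A.2 Proof of Theorem 1 and Corollary 1

In each part, sufficiency of the displayed form follows by reading off the features. We prove necessity.

**(a)** Lemmas 2(b), 4 and 1 show that, for every $u\in W$,
$$q_u(y):=\log\frac{\bar p(u_0,y)}{\bar p(u,y)}=\int_{u_0}^u h(v\mid y)\,dv \tag{6}$$
is a quadratic. All quadratics satisfy an interpolation identity $q(y)=\sum_l\ell_l(y)q(y_l)$, with fixed nodes $y_l$ and fixed quadratics $\ell_l$. Differentiate this identity for $q_u$ with respect to $u$, for $y$ in a countable dense set. By continuity in $y$, the hazard $h(u\mid\cdot)$ is a quadratic for almost every $u$.

**(b)** By Lemma 2(a), the mixtures $p(u,\cdot)$, $u\in U$, have a common divisor on each line. Their log ratios are quadratics by Lemma 1. Since $\sum_l c_l(u)=1$, identity (4) gives the stated form with
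$$R_u=\sum_lc_l(u)\log\{p(w_l,\cdot)/p(w_0,\cdot)\}.$$

**(c)** By Lemma 2(a), the poles of $h(u\mid\cdot)$ are fixed on each line. The argument for (a) then shows that $h(u\mid\cdot)$ is a quadratic. These quadratics have a common divisor on every line, so their ratios are constant. Hence $h=\lambda Q$.

This form satisfies (Add). With $\Lambda(u)=\int_{u_0}^u\lambda$, it also gives
$$\log f(u\mid y)=\log\lambda(u)+\log\{Q(y)S(u_0\mid y)\}-\Lambda(u)Q(y),$$
which is (Dens). Conversely, under (Add) and (Dens), the identity $\log h=\log f-\log S(u_0\mid\cdot)+q_u$ has the form (Cox).

**(d)** By increasing $u_0$ arbitrarily slightly, we may assume $P(T\le u_0)>0$. The original endpoint then follows by continuity. Fix a line and put $B(u,\cdot)=p_Y-\bar p(u,\cdot)$, which is a mixture.

A zero of $\bar p(u,\cdot)$ is a pole of $O(u,\cdot)$ or a zero of $p_Y$. A zero of $B(u,\cdot)$ is a zero of $O(u,\cdot)$ or of $p_Y$. Lemmas 2(a) and 3, with Hadamard factorization, give
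$$\bar p(u,\cdot)=\bar p(u_0,\cdot)e^{-q_u},\qquad B(u,\cdot)=B(u_0,\cdot)e^{r_u}.$$
Here $q_u$ and $r_u$ have degree at most two in $\zeta$. They are positive on $\mathbb R$ for $u>u_0$, and their coefficients tend to zero as $u\downarrow u_0$. Since $\bar p+B$ does not depend on $u$,
$$O(u_0,\zeta)=\frac{1-e^{-q_u(\zeta)}}{e^{r_u(\zeta)}-1},\qquad u_0<u\le u_1 .$$

The $\zeta^2$ coefficient of $r_u$ equals $\lim_{\zeta\to\infty}\{-\zeta^{-2}\log O(u_0,\zeta)\}$. It does not depend on $u$, so it is zero. Being positive on $\mathbb R$, each $r_u$ is therefore constant.

If one $q_u$ were nonconstant, then $O(u_0,\cdot)$ would be nonconstant, and so would every $q_u$. Letting $\zeta\to\infty$ would show that $r_u$ does not depend on $u$. This contradicts $0<r_u\to0$. Thus $q_u$, $O(u_0,\cdot)$ and $O(u,\cdot)$ are constant on every line. ∎

For Corollary 1, the quadratic $Q$ equals the exponential of a polynomial on an open set. By independence of exponentials along lines, $Q$ is constant. ∎

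### A.3 Proof of Theorem 2

Condition on $T>u_0$. By Theorem 1(c), the two survival functions are
$$e^{-\Lambda(u)Q(y',y'')}\qquad\text{and}\qquad e^{-\Lambda_1(u)Q_1(y')}.$$
Both cumulative baselines are continuous and strictly increasing. Define
$$L(\theta,y')=-\log E\{e^{-\theta Q(y',Y'')}\mid Y'=y',\,T>u_0\},$$
using the continuous version of the conditional density. Iterated expectations give $L(\Lambda(u),y')=\Lambda_1(u)Q_1(y')$. For any $y_1'$ and $y_2'$, it follows that
$$Q_1(y_2')L(\theta,y_1')=Q_1(y_1')L(\theta,y_2') \tag{7}$$
on an interval of $\theta$. By analyticity, (7) holds for all $\theta>0$.

If $Q$ does not depend on $y''$, the two hazards agree. Otherwise, completing the square in the positive quadratic $Q$ gives
$$Q(y',y'')=q(y')+\|Ay''+b(y')\|^2,$$
where $A$ has full row rank $r\ge1$.

Given $Y'=y'$ and $T>u_0$, the vector $AY''+b(y')$ contains an independent nondegenerate Gaussian component. Its density $g$ is therefore bounded, continuous and positive. As $\theta\to\infty$,
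$$\int e^{-\theta\|w\|^2}g(w)\,dw\sim(\pi/\theta)^{r/2}g(0).$$
Consequently
$$L(\theta,y')=\theta q(y')+\tfrac r2\log\theta+O(1).$$
Comparing first the coefficients of $\theta$ and then those of $\log\theta$ in (7) gives $Q_1(y_1')=Q_1(y_2')$. ∎

### A.4 Repeated measurements force normality

Consider two properties of a design.

- **(P1)** $\log\{\bar p(u,\cdot)/\bar p(u_0,\cdot)\}$ is a quadratic for every $u\in W$.
- **(P2)** $\log\{p(u,\cdot)/p(u',\cdot)\}$ is a quadratic for almost every $(u,u')\in W^2$.

The next two lemmas also apply to (P2) for a cause-specific sub-density $p_j$, with the same proofs.

**Lemma 5.** *Under (C3), if either property holds for almost every design, it holds for every design. This includes designs that repeat a pair $(m,t)$ with independent errors.*

*Proof.* By (C3), any design $d$ is a limit of designs $d_n$ that have the property. Then $X_{d_n}\to X_d$ in probability, so for each $y$,
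$$E|\varphi(y-X_{d_n})-\varphi(y-X_d)|\to0 .$$
Hence $\bar p_n(u,y)\to\bar p(u,y)$, and $p_n(\cdot,y)\to p(\cdot,y)$ in $L^1(W)$. Along a subsequence, the latter convergence holds for almost every $u$, simultaneously for all $y$ in a countable dense set. A continuous function that is a pointwise limit of quadratics on a dense set is a quadratic, by interpolation. ∎

**Lemma 6.** *Fix a design and a coordinate $i$, and write $\partial_i=\partial/\partial y_i$.*

*(a) If every design has (P1), then either $\partial_i\log\bar p(u,\cdot)$ is the same function for all $u\in W$, or it is affine for all $u\in W$.*

*(b) If every design has (P2), the same alternative holds for $\partial_i\log p(u,\cdot)$, for almost every $u$.*

*Proof.* Suppose the first alternative fails. Choose two of the mixtures, $g_0$ and $g_1$, with $\partial_i\log(g_1/g_0)\not\equiv0$. Let $\mu_0$ and $\mu_1$ be their mixing measures. In case (b), choose the pair outside the countably many null sets associated with this design and its replications below. It suffices to show that $\partial_i\log g_0$ is affine, because the other log mixtures differ from $\log g_0$ by quadratics.

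*Step 1: vary the error variance.* Let $\sigma^2$ be the error variance of coordinate $i$, and let $\varphi_j$ be the error density of coordinate $j$. Define
$$G_l(y,b)=\int e^{-b(y_i-x_i)^2/2}\prod_{j\ne i}\varphi_j(y_j-x_j)\,\mu_l(dx),\qquad l=0,1.$$
Repeat measurement $i$ a total of $n$ times, and evaluate at equal values of the replicates. The assumed property shows that $\log(G_1/G_0)$ is a quadratic in $y$ when $b=n/\sigma^2$, for every $n\ge1$.

Fix a real $y$, a third-order derivative $\partial^\alpha$ in $y$, and $b_0\in(0,\sigma^{-2})$. The expression
$$(G_0G_1)^3\,\partial^\alpha\log(G_1/G_0)$$
is a polynomial in $G_0$, $G_1$ and their $y$-derivatives of order at most three. Each of these is holomorphic in $b$ and is $O(|b|^3)$ on $\operatorname{Re}b>b_0$.

After division by a power of $b$, the expression is bounded on this half-plane. It vanishes at every $n/\sigma^2$, so it vanishes identically by the Blaschke condition. Thus $\log(G_1/G_0)$ is a quadratic in $y$ for every real $b>b_0$.

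*Step 2: apply the heat equation.* Put $g_l(y,v)=(2\pi v)^{-1/2}G_l(y,1/v)$ and $\rho=\log(g_1/g_0)$. By Step 1, both $\rho$ and $\partial_v\rho$ are quadratics in $y$ at $v=\sigma^2$. Since $\partial_vg_l=\frac12\partial_i^2g_l$,
$$\partial_v\rho=\tfrac12\partial_i^2\rho+\tfrac12(\partial_i\rho)^2+(\partial_i\rho)(\partial_i\log g_0).$$
Hence $(\partial_i\rho)(\partial_i\log g_0)$ is a quadratic.

The factor $\partial_i\rho$ is affine and not identically zero. If it is nonconstant, the product vanishes on its zero hyperplane and is therefore divisible by it. In either case, $\partial_i\log g_0$ is a quadratic.

*Step 3: exclude degree two.* Every mixture satisfies
$$\nabla^2\log g_0(y)=\Sigma^{-1}C(y)\Sigma^{-1}-\Sigma^{-1}\succeq-\Sigma^{-1},$$
where $C(y)$ is the covariance of the probability measure proportional to $\varphi(y-x)\mu_0(dx)$.

By Step 2, $H=\nabla^2\partial_i\log g_0$ is a constant matrix. Therefore
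$$\nabla^2\log g_0(y+te_i)=\nabla^2\log g_0(y)+tH .$$
The lower bound holds for all real $t$, which forces $H=0$. So $\partial_i\log g_0$ is affine. ∎

### A.5 Proof of Theorems 3 and 4

**Theorem 3(b) and (c).** Sufficiency follows from Theorem 1 and (6).

Suppose (Dens) is correct. Theorem 1(b) and Lemma 5 give (P2) for every design. Fix a design for which (Dens) holds. Lemma 6 shows that $\partial_i\log p(w_0,\cdot)$ is affine for every $i\notin I$, with $w_0$ as in Lemma 2.

Integrate the gradient along the segment from $(y_I,0)$ to $y$. This shows that $\log p(w_0,y)$ is a quadratic plus a function of $y_I$. Combining this with Theorem 1(b) gives (1). The same argument with (P1) and $\bar p(u_0,\cdot)$ gives (2).

**Theorem 4(a).** The cause-specific hazards are $h_j=p_j/\bar p$. By Lemma 2(a), each has a fixed divisor on every line. Their sum $h$ therefore has its poles in a fixed discrete set. Lemmas 4 and 1 give (P1), and $h(u\mid\cdot)$ is a quadratic as in Theorem 1(a). Since $p_j=h_j\bar p$ also has a fixed divisor, each $p_j$ satisfies (P2).

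If the features are polynomial on a common open set, then on that set a sum of $J$ exponentials of polynomials equals a quadratic. Restrict to any line through the set, and group exponents that differ by constants. Each group has a positive coefficient. By independence of exponentials, every exponent is constant. Analyticity then shows that each $h_j$ is free of $y$.

**Theorem 4(b).** By the preceding argument and Lemma 5, every design has (P1), and has (P2) for each cause. Fix a design. By (P1), the all-cause hazard $Q_u=h(u\mid\cdot)$ is a positive quadratic for almost every $u$.

Suppose $Q_u$ depends on $y_i$ for $u$ in a set $W_0$ of positive measure. By positivity, its $y_i^2$ coefficient $\kappa(u)$ is nonnegative, and is positive on $W_0$. The $y_i^2$ coefficient of $q_u$ in (6) is
$$K(u)=\int_{u_0}^u\kappa(v)\,dv .$$
An absolutely continuous function has derivative zero almost everywhere on each level set. Hence $K$ takes infinitely many values on every full-measure subset of $W_0$.

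Fix the other coordinates and write $x=y_i$. Since $K(u_1)>0$, Lemma 6(a) shows that $\bar p(u,x)$ is the exponential of a polynomial in $x$. The $x^2$ coefficient of that polynomial is a constant minus $K(u)$. By Lemma 6(b), each cause $j$ is of one of two types, for almost every $u$:

1. $p_j(u,x)$ is the exponential of a polynomial in $x$.
2. $p_j(u,x)=c_j(u)g_j(x)$.

Choose $v_0,\dots,v_J\in W_0$, outside the exceptional null sets, with distinct values of $K$. There are at most $J$ causes of the second type. So there is a nonzero vector $(\alpha_0,\dots,\alpha_J)$ with $\sum_l\alpha_lc_j(v_l)=0$ for all such causes. Since $\sum_jp_j=Q_u\bar p$,
$$\sum_{l=0}^J\alpha_lQ_{v_l}(x)\,\bar p(v_l,x)=\sum_{l=0}^J\ \sum_{j\text{ of the first type}}\alpha_l\,p_j(v_l,x).$$
The right side is a combination of exponentials of polynomials with *constant* coefficients. On the left, the exponents have pairwise nonconstant differences. Independence of exponentials forces each $\alpha_lQ_{v_l}$ to be constant in $x$. But each $Q_{v_l}$ has degree two, so every $\alpha_l$ is zero. This is a contradiction.

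Thus, for every design,
$$\bar p(u,\cdot)=P(T>u\mid T>u_0)\,\bar p(u_0,\cdot).$$
Gaussian convolution is injective. So $X_d$ is independent of $\{T>u\}$ given $T>u_0$, for every $d$. These vectors generate the $\sigma$-field of $X$, which proves the claim.

**Theorem 3(a).** Necessity is Theorem 4(b) with $J=1$. Conversely, if the hazard in $W$ does not depend on $X$, then (Cox) holds with $\beta=0$. ∎

### A.6 Proof of Theorem 5

Put $R=\psi(S_1)-S_2$ and $\tilde R=\psi(\tilde S_1)-\tilde S_2$. By independence of the design, $S_j=\tilde S_j$ on $N$. Hence
$$\eta E|\tilde R|\le E(|\tilde R|1_N)=E(|R|1_N)\le E|R|.$$
Since $ES_2=E\tilde S_2$,
$$E\{\psi(S_1)-\psi(\tilde S_1)\}=ER-E\tilde R\le(1+\eta^{-1})E|R|. \tag{8}$$

In (a), $\mathcal E=0$ gives $R=0$. Because $E(S_1\mid\mathcal G)=\tilde S_1$, strict conditional Jensen and (8) give $S_1=\tilde S_1$.

In (b), take $\psi(x)=x^\gamma$. For $x\in[0,1]$ and $x_0\in[c,1]$, Taylor's formula gives
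$$\psi(x)-\psi(x_0)-\psi'(x_0)(x-x_0)=(x-x_0)^2\int_0^1(1-t)\,\psi''\{x_0+t(x-x_0)\}\,dt .$$
If $\gamma\le2$, the integral is at least $\gamma(\gamma-1)/2$. If $\gamma\ge2$, the bound $x_0+t(x-x_0)\ge(1-t)x_0$ makes it at least $(\gamma-1)x_0^{\gamma-2}$. In both cases it is at least $(\gamma-1)c^\gamma/2$. The linear term has conditional mean zero, so the left side of (8) is at least $(\gamma-1)c^\gamma\Gamma/2$.

Finally, $|R|\le\gamma|S_1-\hat S_1|+|S_2-\hat S_2|$, so $E|R|\le\sqrt2\,\gamma\sqrt{\mathcal E}$. Substituting in (8) gives
$$\tfrac12(\gamma-1)c^\gamma\Gamma\le\frac{2\sqrt2\,\gamma}{\eta}\sqrt{\mathcal E}.$$
The stated bound follows because $4\sqrt2<6$. ∎
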